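\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\bar{\QQ}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\bfmu}{{\boldsymbol\mu}}
\newcommand{\bfzeta}{{\boldsymbol\zeta}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

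\begin{document}

\title[DD-Sequences Satisfy No Recursion]
{Higher Dimensional Divisor Divisibility Sequences Satisfy No Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n(f)$ be the product of the non-zero values that a Laurent
polynomial $f\in\ZZ[X_1^{\pm1},\ldots,X_N^{\pm1}]$ takes at $N$-tuples
of $n$'th roots of unity. Silverman asked whether, for $N\ge2$, this
divisibility sequence can obey a recursion, as Lucas sequences and
elliptic divisibility sequences do. We prove that it cannot: unless the
zero set of $f$ is a union of torsion cosets, the sequences
$n,W_n(f),\ldots,W_{n+r}(f)$ are algebraically independent for every
$r$, and they remain so on every arithmetic progression. We prove a
similar theorem for the terms indexed by all finite subgroups of the
torus. The main tool is an exact formula for the $p$-adic valuations of
the terms along indices of the form $aq^k+b$. As an application, the
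numbers of spanning trees of discrete tori and of domino tilings of
rectangles satisfy no polynomial difference equation.
\end{abstract}

\subjclass[2020]{Primary: 11B37; Secondary: 11B39, 11G25, 05A15}
\keywords{divisibility sequence, non-linear recursion, torsion point}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Each of the classical divisibility sequences can be computed from a few
initial terms. Lucas sequences satisfy linear recursions of order two,
and an elliptic divisibility sequence (EDS) satisfies
\[
  W_{n+2}W_{n-2}W_1^2=W_{n+1}W_{n-1}W_2^2-W_1W_3W_n^2 .
\]
These sequences come from algebraic groups of dimension one.
Silverman~\cite{Sil} introduced counterparts on the torus $\GG_m^N$.

\begin{definition}
Let $f$ be a non-zero element of
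$\ZZ^{(N)}=\ZZ[X_1^{\pm1},\ldots,X_N^{\pm1}]$. The \emph{divisor
divisibility sequence} (\emph{DD-sequence}) of $f$ assigns to a finite
subgroup $\Lambda\subset\GG_m^N(\Qbar)$ the non-zero integer
\[
  W_f(\Lambda)=\prod_{\bfzeta\in\Lambda,\ f(\bfzeta)\ne0}f(\bfzeta).
\]
We put $W_n(f)=W_f(\bfmu_n^N)$, where $\bfmu_n$ is the group of $n$'th
roots of unity.
\end{definition}

Five features of the classical sequences are singled out in~\cite{Sil}:
divisibility, archimedean growth, $p$-adic growth, recursion, and
primitive prime divisors. This paper concerns the fourth, and it uses
the third. In~\cite[Section~10]{Sil}, Silverman asks whether a
DD-sequence that truly depends on two or more variables can satisfy a
linear recursion, or a non-linear one like that of an EDS. He asks this
both for $W_n(f)$ and for the full family $W_f(\Lambda)$. He also asks
whether $W_n(f)$ can equal $L(n^N)$ for a linear recurrence $L$. Size
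alone does not exclude a non-linear recursion, since for $N=2$ the
quantity $\log|W_n(f)|$ typically grows like a multiple of $n^2$, just
as it does for an EDS.

Our main result says that there is no recursion, of any length or
degree, even if the coefficients may depend polynomially on $n$. Recall
that a \emph{torsion coset} is a translate of a subtorus by a point of
finite order.

\begin{theorem}\label{thm:main}
Let $N\ge2$, and let $f\in\ZZ^{(N)}$ be a non-zero Laurent polynomial
whose zero set in $\GG_m^N$ is not a finite union of torsion cosets.
Let $\ell_i(n)=a_in+b_i$, for $0\le i\le r$, be pairwise
non-proportional, with $a_i,b_i\in\ZZ$ and $a_i\ge1$. Let $\Pcal$ be an
infinite arithmetic progression of positive integers on which every
$\ell_i$ is positive. Then the points
\[
  \bigl(n,\,W_{\ell_0(n)}(f),\ldots,W_{\ell_r(n)}(f)\bigr),
  \qquad n\in\Pcal,
\]
are Zariski dense in $\CC^{r+2}$.
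\end{theorem}

Neither hypothesis on $f$ can be dropped. For $N=1$ there are linear
recursions, and for $f=(X^2-X+1)(Y^2-Y+1)$ we have $W_n(f)=1$ whenever
$\gcd(n,6)=1$.

\begin{corollary}\label{cor:norec}
Let $f$ be as in Theorem~$\ref{thm:main}$.
\begin{itemize}
\item[\upshape(a)]
There is no non-zero complex polynomial $R$ such that
\[
  R\bigl(n,W_n(f),\ldots,W_{n+r}(f)\bigr)=0
  \quad\text{for all large $n$.}
\]
\item[\upshape(b)]
There is no linear recurrence $L$ such that $W_n(f)=L(n^N)$ for all
large $n$.
\end{itemize}
\end{corollary}

To speak of a recursion for the full family, we need a way to shift a
subgroup. A matrix $A=(A_{ij})\in M_N(\ZZ)$ defines an endomorphism
$[A]$ of $\GG_m^N$ whose $i$'th coordinate is $\prod_jX_j^{A_{ij}}$.
Every finite subgroup is the kernel $\Lambda_A$ of $[A]$ for some
non-singular $A$. We write
\[
  W_f(A)=W_f(\Lambda_A),
\]
and we shift $A$. For a diagonal matrix with diagonal
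$\boldsymbol n=(n_1,\ldots,n_N)$ we write $W_f(\boldsymbol n)$. This is
the product over $\bfmu_{n_1}\times\cdots\times\bfmu_{n_N}$.

By a \emph{factor} of $f$ we always mean an irreducible factor over
$\Qbar$. A factor is a \emph{binomial} if it has exactly two terms, or
equivalently, if its zero set is a translate of a subtorus.

\begin{theorem}\label{thm:full}
Let $f\in\ZZ^{(N)}$ be non-zero and have a factor that is not a
binomial.
\begin{itemize}
\item[\upshape(a)]
Let $B_0,\ldots,B_r\in M_N(\ZZ)$ be distinct. There is no non-zero
complex polynomial $R$ such that
\[
  R\bigl(A,W_f(A+B_0),\ldots,W_f(A+B_r)\bigr)=0
\]
for all $A\in M_N(\ZZ)$ for which the $A+B_i$ are non-singular.
\item[\upshape(b)]
Assume further that no non-binomial factor of $f$ is a monomial times a
polynomial that omits one of the variables. \textup(This is automatic
if $N=2$.\textup) Let
$\boldsymbol b_0,\ldots,\boldsymbol b_r\in\ZZ^N$ be distinct. There is
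no non-zero complex polynomial $R$ such that
\[
  R\bigl(\boldsymbol n,W_f(\boldsymbol n+\boldsymbol b_0),\ldots,
  W_f(\boldsymbol n+\boldsymbol b_r)\bigr)=0
\]
for all $\boldsymbol n$ that lie in a given congruence class and have
sufficiently large positive coordinates.
\end{itemize}
\end{theorem}

Some extra assumption is needed in (b). If $f$ does not involve $X_N$,
then $W_f(\boldsymbol n)$ is a geometric progression in $n_N$.

Several well-known counting sequences are essentially DD-sequences, and
we obtain the following consequence.

\begin{corollary}\label{cor:comb}
Let $T(m,n)$ be either the number of spanning trees of the discrete
torus $\ZZ/m\ZZ\times\ZZ/n\ZZ$, or the number of domino tilings of a
$2m\times2n$ rectangle. Then no non-trivial polynomial relation among
$m$, $n$, and finitely many shifts $T(m+i,n+j)$ holds for all large $m$
and $n$. The same is true of $n$ and finitely many shifts $T(n+i,n+i)$.
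\end{corollary}

For comparison, the numbers $A_n=2^{n(n+1)/2}$ of domino tilings of
Aztec diamonds satisfy $A_{n+1}A_{n-1}=2A_n^2$.

The proofs are $p$-adic. They rest on two facts about valuations, which
we state here for the sequence $W_n(f)$. For $\kappa\ge1$ let
\[
  \Kcal(\kappa)=\{1,\,1+\kappa,\,1+2\kappa,\ldots\}.
\]
A \emph{power sum} is a function $k\mapsto\sum_uc_u\alpha_u^k$, where
the sum is finite, $c_u\in\CC$, and $\alpha_u\in\CC^*$.

\begin{theorem}\label{thm:padic}
Let $f\in\ZZ^{(N)}$ be non-zero.
\begin{itemize}
\item[\upshape(a)]
Let $q$ be a power of a prime $p$, and let $n_k=aq^k+b$ with
$a,b\in\QQ$. Assume that $a$ is positive and $p$-integral, and that
$n_1$ is a positive integer prime to $p$. Then there is a $\kappa$ such
that, for $k\in\Kcal(\kappa)$, the number $n_k$ is an integer and
$\ord_pW_{n_k}(f)$ is
\[
  \begin{cases}
  \text{a power sum in $k$,}&\text{if $b=-a$,}\\
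  \text{a polynomial in $n_k$,}&\text{if $b/a\notin\pm p^{\ZZ}$.}
  \end{cases}
\]
\item[\upshape(b)]
Assume that $f$ has a non-binomial factor, and let $r\ge0$. For all but
finitely many primes $p$, the vectors
\[
  \bigl(\ord_pW_n(f),\ldots,\ord_pW_{n+r}(f)\bigr),\qquad n\ge1,
\]
do not lie in a finite union of proper subspaces of $\QQ^{r+1}$.
\end{itemize}
\end{theorem}

Here is the idea. In a vanishing sum of monomials, two terms must have
the same valuation, so a recursion would contradict a suitable form
of~(b). To prove~(b), we start from an index $n$, choose one position
$j$, and move $n$ so that $n+j$ is multiplied by $(q^k-1)/(q-1)$. The
$j$'th valuation then picks up the points of the hypersurface $f=0$
over $\FF_{q^k}$, while the others fall under the second case of~(a).
As a result, no given linear relation that involves the $j$'th
valuation can hold for all $k$, provided that $q$ is large. On the
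other hand, the formulas in~(a) are valid all the way down to $k=1$. So
a relation that does hold for all $k$ already held at the starting
index. Each move therefore destroys one relation and creates none.

We do not settle the growth and Zsigmondy conjectures of~\cite{Sil} for
general finite subgroups. They require archimedean estimates, about
which our method says nothing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks on Earlier Work}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $N=1$ the numbers $W_n(f)$ are essentially cyclic resultants.
Hillar and Levine~\cite{HL} showed that these satisfy polynomial
recursions that are much shorter than their linear ones. For $N\ge2$,
Silverman observed that the expected growth rate rules out linear
recursions with constant coefficients. That growth rate was proved for
atoral $f$ by Lind, Schmidt, and Verbitskiy~\cite{LSV}, and in general
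by Dimitrov~\cite{Dim} and Habegger~\cite{Hab}. For single Galois
orbits, see Dimitrov and Habegger~\cite{DH} in the atoral case, and
Cheng~\cite{Cheng} for recent partial and conditional results beyond
it. We know of no earlier result that excludes non-linear recursions.

On the $p$-adic side, Tate and Voloch~\cite{TV} proved that a non-zero
value $f(\bfzeta)$ has bounded valuation. Schefer studied the average
of these valuations over Galois orbits~\cite{Sch2}, and bounded the
number of torsion points on subvarieties of tori~\cite{Sch1}. For $n$ a
power of $p$, the valuation of $W_n(f)$ is governed by formulas of
Iwasawa type; see Cuoco and Monsky~\cite{CM} and Yoshizaki~\cite{Yos}.
Theorem~\ref{thm:padic}(a) deals with indices that are prime to $p$.

Several of our ingredients are known. Lemma~\ref{lem:phi} is the usual
Witt vector proof of the Tate--Voloch theorem for roots of unity of
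order prime to $p$. Indices of the form $(q^k-1)/m$ were used by
Silverman~\cite{SilFF} to produce large common divisors over function
fields. The comparison of a Galois automorphism with an isogeny goes
back to Lang~\cite{Lang}, and it underlies the work of
Hindry~\cite{Hin} and Hrushovski~\cite{Hru} on the Manin--Mumford
conjecture. Our Lemma~\ref{lem:isog} is a version, for correspondences
on tori, of the theorem of Pink and Roessler on invariant
subvarieties~\cite{PR}. What we add is an exact count that includes the
first term $k=1$ (Proposition~\ref{prop:count}), and the descent on
linear relations that it makes possible (Theorem~\ref{thm:core}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Valuations as Point Counts}\label{sec:val}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Table~\ref{table:notation} lists notation that is used in
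Sections~\ref{sec:val}--\ref{sec:proofs}. Closed subsets and subgroups
of $G$ are taken to be reduced and are identified with their sets of
$\FF$-points. A \emph{coset} is a translate of a subtorus.

\begin{table}[ht]
\begin{tabular}{|c@{\quad}l|}\hline
$p$ & a prime, with a fixed embedding $\Qbar\subset\Qbar_p$\\
$\FF$ & the residue field of $\Qbar_p$\\
$G$ & the torus $\GG_m^N$ over $\FF$\\
$V$ & the zero set in $G$ of the reduction of $f$\\
$q$ & a power of $p$\\
$h_k$ & the integer $(q^k-1)/(q-1)$\\ \hline
\end{tabular}
\medskip
\caption{Notation}\label{table:notation}
\end{table}

The Teichm\"uller lift $\tau$ identifies $G$ with the group of points
of $\GG_m^N(\Qbar_p)$ of finite order prime to $p$. If $p\nmid\det A$,
we use it to regard $\Lambda_A$ as the kernel of $[A]$ on $G$.

A function $G\to\ZZ$ is \emph{constructible} if it is an integer
combination of characteristic functions of closed sets. These sets may
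be taken to be irreducible and contained in the closure of the support.
The constructible functions form a ring.

For the application to tilings we allow some more factors to be left
out. Fix a finite, possibly empty, set $\Xi$ of non-trivial characters
of $\GG_m^N$. Let $W_f^\Xi(A)$ be the product of the non-zero values
$f(\bfzeta)$, taken over those $\bfzeta\in\Lambda_A$ that satisfy
$\chi(\bfzeta)\ne1$ for all $\chi\in\Xi$. It is again a non-zero
integer.

\begin{lemma}\label{lem:phi}
There is a constructible function $\phi:G\to\ZZ_{\ge0}$ such that
\[
  \ord_pW_f^\Xi(A)=\sum_{x\in\Lambda_A}\phi(x)
  \quad\text{whenever $p\nmid\det A$.}
\]
It vanishes off $V$, and it is positive at every point of $V$ that lies
outside a certain finite union of proper closed subgroups of $G$.
\end{lemma}

\begin{proof}
Evaluate $f$ at the Teichm\"uller representatives of $X_1,\ldots,X_N$
in the ring of Witt vectors of
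$\FF_p[X_1^{\pm1},\ldots,X_N^{\pm1}]$, and call the result
$(f_0,f_1,\ldots)$. By functoriality, $f(\tau(x))$ is the Witt vector
$(f_0(x),f_1(x),\ldots)$ for every $x\in G$. Hence the sets
\[
  V_m=\{x\in G:\ord_pf(\tau(x))\ge m\}=\{f_0=\cdots=f_{m-1}=0\}
\]
are closed. The chain $V=V_1\supseteq V_2\supseteq\cdots$ becomes
constant at some $V_s$, and then $V_s=\{x:f(\tau(x))=0\}$. We take
$\phi$ to be $\sum_{m=1}^s(1_{V_m}-1_{V_s})$, multiplied by the
characteristic function of the complement of
$\bigcup_{\chi\in\Xi}\ker\chi$. This gives the formula.

By Laurent's theorem~\cite{Lau}, the torsion points on $f=0$ in
characteristic zero lie in the kernels of finitely many non-trivial
characters. The same is then true of $V_s$, which proves the last
assertion.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Points Along Frobenius Families}
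%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A subtorus $H\subseteq G$ is determined by the subspace
$\gh\subseteq\QQ^N$ spanned by its cocharacters, and $[A]H$ corresponds
to $A\gh$. To an irreducible closed set $Z\subseteq G$ we attach two
subtori $H\subseteq H_1$, with subspaces $\gh\subseteq\gh_1$. Here $H$
is the identity component of the stabilizer of $Z$, and $H_1$ is the
smallest subtorus that has a translate containing $Z$. Thus $Z$ is a
coset if and only if $H=H_1$.

We call an algebraic number a \emph{$p$-unit} if it is non-zero and
both it and its inverse are integral over $\ZZ[1/p]$.

\begin{lemma}\label{lem:isog}
Let $Z\subseteq G$ be irreducible and closed, and let
$\Psi\in\operatorname{GL}_N(\QQ)$. Suppose that $[d\Psi]Z=[d]Z$ for
some integer $d\ge1$ with $d\Psi\in M_N(\ZZ)$. Then $\Psi$ preserves
$\gh$ and $\gh_1$, and its eigenvalues on $\gh_1/\gh$ are $p$-units.
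\end{lemma}

\begin{proof}
For an isogeny $[A]$, the set $[A]^{-1}[A]Z$ is a finite union of
translates of $Z$. It follows that the subtori attached to $[A]Z$ are
$[A]H$ and $[A]H_1$. This gives the first assertion.

Let $G'$ be the quotient of $G$ by the full stabilizer of $Z$. The
image $Z'$ of $Z$ has trivial stabilizer. After we replace $d$ by a
multiple, $d\Psi$ induces an isogeny $\psi$ of $G'$, and
$\psi(Z')=[d]Z'$. Every isogeny of $G'$ is injective on a dense open
subset of $Z'$, because $Z'\cap\eta Z'\ne Z'$ for $\eta\ne1$. So it
induces a purely inseparable extension of function fields. Let $F$ be
the perfect closure of $\FF(Z')$. Both $[d]$ and $\psi$ identify the
perfect closure of $\FF([d]Z')$ with $F$. Comparing the two
identifications gives an $\FF$-automorphism $\sigma$ of $F$ such that
\[
  \sigma(\chi^d)=\chi\circ\psi
  \quad\text{on $Z'$, for every character $\chi$ of $G'$.}
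\]

The group $\FF(Z')^*/\FF^*$ is free abelian, since it embeds in the
divisor group of a normal projective model. Therefore $E=F^*/\FF^*$ is
a free $\ZZ[1/p]$-module. The characters of $G'$ span a subspace
$E'\subseteq E\otimes\QQ$ that is dual to $\gh_1/\gh$, and $\sigma$
acts on $E'$ as the transpose of $\Psi$. Finally, $E\cap E'$ is a
finitely generated $\ZZ[1/p]$-module that spans $E'$, and $\sigma$ is
an automorphism of it. So the eigenvalues of $\sigma$ on $E'$ are
$p$-units.
\end{proof}

\begin{definition}
A \emph{Frobenius family} is a sequence of matrices
\[
  M_k=U(q^k-\Phi),\qquad U,\Phi\in\operatorname{GL}_N(\QQ),
\]
with the following properties.
\begin{itemize}
\item[(F1)] The matrix $U$ is $p$-integral, $M_1\in M_N(\ZZ)$, and
$p\nmid\det M_1$.
\item[(F2)] Every real eigenvalue of $\Phi$ is less than $q$.
\item[(F3)] No eigenvalue of $\Phi$ other than $1$ is a $p$-unit, and
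$\ker(\Phi-1)^2=\ker(\Phi-1)$.
\end{itemize}
\end{definition}

We have $M_k-M_1=(q^k-q)U$. So for any $m$ prime to $p$ and all
sufficiently divisible $\kappa$, every $k\in\Kcal(\kappa)$ satisfies
\begin{equation}\label{eq:cong}
  M_k\in M_N(\ZZ),\quad M_k\equiv M_1\pmod{qm},\quad
  h_k\equiv1\pmod{qm}.
\end{equation}
In particular $p\nmid\det M_k$. We consider only such $\kappa$. We will
often replace $\kappa$ by a multiple, and we stress that this never
removes $k=1$ from $\Kcal(\kappa)$.

For a closed set $Z\subseteq G$, put
\[
  N_Z(k)=\#(Z\cap\Lambda_{M_k}).
\]
We call an irreducible $Z$ \emph{persistent} if
$\bigcup_{k\in\Kcal(\kappa)}(Z\cap\Lambda_{M_k})$ is Zariski dense in
$Z$ for every $\kappa$.

\begin{proposition}\label{prop:count}
Let $(M_k)$ be a Frobenius family, and let $Z\subseteq G$ be
irreducible and closed. There is a $\kappa$ such that the following
statements hold on all of $\Kcal(\kappa)$.
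\begin{itemize}
\item[\upshape(a)]
If $Z$ is not persistent, then $N_Z$ is an integer combination of
functions $N_{Z'}$ with $Z'\subsetneq Z$ persistent.
\item[\upshape(b)]
If $Z$ is persistent, then $\Phi\gh=\gh$ and
$(\Phi-1)\gh_1\subseteq\gh$.
\item[\upshape(c)]
If $Z$ is a persistent coset, then $N_Z(k)$ is equal to
\[
  \delta(k)=\bigl|\det(M_k:\gh\cap\ZZ^N\to U\gh\cap\ZZ^N)\bigr|.
\]
\item[\upshape(d)]
In every case $N_Z$ is a power sum, and $N_Z(k)=O(q^{k\dim Z})$.
\end{itemize}
\end{proposition}

\begin{proof}
(a)\enspace For some $\kappa$, all the points being counted lie in a
proper closed subset of $Z$. We write its characteristic function as an
integer combination of characteristic functions of irreducible closed
subsets, and we use induction on the dimension.

(b)\enspace Choose $d\ge1$ so that $dU^{-1}$ and $d\Phi$ are integral,
and choose $\kappa$ so that $Z$ is defined over $\FF_{q^\kappa}$. Since
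$[q]$ is the Frobenius map, we have $[q^k]Z=[q]Z$ for
$k\in\Kcal(\kappa)$. If $x\in Z\cap\Lambda_{M_k}$, then applying
$[dU^{-1}]$ to $[M_k]x=1$ gives
\[
  [d\Phi]x=[dq^k]x\in[dq]Z.
\]
Such points $x$ are dense in $Z$, so $[d\Phi]Z\subseteq[dq]Z$. Both
sets are irreducible of the same dimension, so they are equal. By
Lemma~\ref{lem:isog} with $\Psi=\Phi/q$, the map $\Phi$ preserves $\gh$
and $\gh_1$, and its eigenvalues on $\gh_1/\gh$ are $p$-units. By~(F3)
it is the identity on $\gh_1/\gh$.

(c) and (d)\enspace In view of (a), we may assume that $Z$ is
persistent. Let $H'$ be the subtorus that corresponds to $U\gh$.
By~(b), the map $[M_k]$ induces isogenies $H\to H'$ and
$\bar M_k:G/H\to G'$, where $G'=G/H'$. The first has degree
$\delta(k)$. This divides $\det M_k$ and so is prime to $p$. Writing
$\bar Z=Z/H$, we obtain
\begin{equation}\label{eq:fibre}
  N_Z(k)=\delta(k)\cdot\#\{x\in\bar Z:\bar M_k(x)=1\}.
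\end{equation}
The factor $\delta(k)$ is a constant multiple of
$\bigl|\det\bigl((q^k-\Phi)|_{\gh}\bigr)\bigr|$. By~(F2) this
determinant is positive for every $k\ge1$. Hence $\delta(k)$ is a
polynomial in $q^k$ of degree $\dim H$.

We turn to the second factor. Since $\Phi$ is the identity on
$\gh_1/\gh$, we have $\bar M_k(y)=\bar M_1(y)^{h_k}$ for
$y\in H_1/H$. Fix $\eta\in Z$, and take $m$ in~\eqref{eq:cong} to be
the order of $\eta$. Then
$[M_k]\eta=[M_1]\eta=([M_1]\eta)^{h_k}$. As $Z\subseteq\eta H_1$, it
follows that
\begin{equation}\label{eq:power}
  \bar M_k(x)=\bar M_1(x)^{h_k}\quad\text{for all $x\in\bar Z$.}
\end{equation}
If $Z$ is a coset, then $\bar Z$ is the class of $\eta$. In that case
the second factor in~\eqref{eq:fibre} is $0$ or $1$, independently of
$k$, and persistence forces it to be $1$. This proves~(c).

In general, the map $w\mapsto w^{q-1}$ sends $G'(\FF_{q^k})$ onto the
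$h_k$-torsion subgroup of $G'$, with fibres of size $(q-1)^{\dim G'}$.
By~\eqref{eq:power}, the second factor in~\eqref{eq:fibre} equals
\[
  (q-1)^{-\dim G'}\sum_{w\in G'(\FF_{q^k})}\psi(w),\qquad
  \psi(w)=\#\{x\in\bar Z:\bar M_1(x)=w^{q-1}\}.
\]
The function $\psi$ counts the points in the fibres of a finite
morphism. It is therefore constructible, and its support has dimension
$\dim\bar Z$.

It remains to count the points of $Y\cap G'(\FF_{q^k})$ for a closed
set $Y$. Choose $\kappa$ so that $Y$ is defined over $\FF_{q^\kappa}$.
For $k\in\Kcal(\kappa)$, a point of $Y$ that is fixed by $[q^k]$ lies
in $[q^{ki}]Y=[q^i]Y$ for all $i\ge0$. Thus we are counting the
$\FF_{q^k}$-points of $\bigcap_i[q^i]Y$, which is defined over $\FF_q$.
Their number is $O(q^{k\dim Y})$, and by Dwork's rationality
theorem~\cite{Dwo} it is a power sum for all $k\ge1$. This proves~(d).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:padic}$\textup{(a)}]
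The scalars $U=a$ and $\Phi=-b/a$ define a Frobenius family. By
Lemma~\ref{lem:phi} and Proposition~\ref{prop:count}, the valuation is
an integer combination of power sums $N_Z$ with $Z$ persistent. If
$\Phi\ne1$, then~(b) shows that each such $Z$ is a coset, and~(c) gives
$N_Z(k)=n_k^{\dim Z}$.
\end{proof}

We also need the size of the main term when $\Phi=1$.

\begin{lemma}\label{lem:LW}
Let $Z\subset G$ be an irreducible hypersurface that is not a coset.
There are an integer $\nu(Z)$ and a power $q_Z$ of $p$ such that, for
every power $q$ of $q_Z$, all limit points as $k\to\infty$ of the
sequence
\[
  \#(Z\cap\bfmu_{h_k}^N)\big/h_k^{N-1}
\]
lie between $1/(q-1)$ and $\nu(Z)/(q-1)$. In particular, the sequence
is bounded.
\end{lemma}

\begin{proof}
No non-trivial character is constant on $Z$. So the character group
embeds in the free abelian group $\FF(Z)^*/\FF^*$, and it has finite
index, say $\nu(Z)$, in its saturation. Let $m$ be prime to $p$. By
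Kummer theory, the number of irreducible components of $[m]^{-1}Z$ is
the number of characters, modulo $m$'th powers of characters, that
become $m$'th powers in $\FF(Z)$. This is at most $\nu(Z)$.

Choose $m_0$ prime to $p$ for which the number of components is as
large as possible. Then choose $q_Z\equiv1\pmod{m_0}$ so that all
components of $[m_0]^{-1}Z$ are defined over $\FF_{q_Z}$. Let $q$ be a
power of $q_Z$. By maximality, the inverse images of these components
under $[(q-1)/m_0]$ are irreducible. Thus $Z'=[q-1]^{-1}Z$ has $s$
components, with $1\le s\le\nu(Z)$, and all are defined over $\FF_q$.
The Lang--Weil estimate~\cite{LW} gives
\[
  \#(Z\cap\bfmu_{h_k}^N)=\frac{\#Z'(\FF_{q^k})}{(q-1)^N}
  \sim\frac{s\,q^{k(N-1)}}{(q-1)^N}
  \sim\frac{s}{q-1}\,h_k^{N-1}.\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Independence of the Valuations of Neighboring Terms}
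%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $f$ has a non-binomial factor, so $N\ge2$. For a factor
$g$ of $f$, let $\gh_g\subsetneq\QQ^N$ be the annihilator of the
differences of the exponent vectors of $g$.

Normalize each factor so that one of its coefficients is $1$. We call
$p$ \emph{good} if $f\not\equiv0\pmod p$ and each factor $g$ reduces to
an irreducible Laurent polynomial over $\FF$ with the same exponent
vectors. By the Bertini--Noether theorem, all but finitely many primes
are good. For good $p$, the components of $V$ are the zero sets of the
reductions of the factors $g$. The subspace $\gh$ attached to such a
component is $\gh_g$, and the component is a coset exactly when $g$ is
a binomial.

We fix integers $a_i\ge1$ and matrices $B_i\in M_N(\ZZ)$, for
$0\le i\le r$, such that the $B_i/a_i$ are distinct. We put
\[
  L_i(A)=a_iA+B_i,\qquad
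  B_{ij}=\frac{a_j}{a_i}B_i-B_j,\qquad
  T_{ij}(A)=L_j(A)^{-1}B_{ij}.
\]
Thus $B_{ij}\ne0$ for $i\ne j$, and
\begin{equation}\label{eq:Li}
  L_i(A)=\frac{a_i}{a_j}\bigl(L_j(A)+B_{ij}\bigr).
\end{equation}

\begin{definition}
A matrix $A\in M_N(\ZZ)$ is \emph{admissible} if every $L_j(A)$ is
non-singular and, for all $i\ne j$, the matrix $T=T_{ij}(A)$ has the
following properties.
\begin{itemize}
\item[(A1)] Its eigenvalues have absolute value less than $1$.
\item[(A2)] We have $\rank T^2=\rank T$.
\item[(A3)] Its image is not contained in $\gh_g$ for any non-binomial
factor $g$ of $f$.
\end{itemize}
\end{definition}

Since $\rank T=\rank B_{ij}$ does not depend on $A$, conditions (A2)
and (A3) are Zariski open conditions on $A$. For admissible $A$ we put
\[
  e_i(A)=\ord_pW_f^\Xi\bigl(L_i(A)\bigr),\qquad
  e(A)=\bigl(e_0(A),\ldots,e_r(A)\bigr).
\]

\begin{theorem}\label{thm:core}
Let $m\ge1$, and let $\Acal\subseteq M_N(\ZZ)$ be a set with the
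property that, for every admissible $A\in\Acal$ and every $j$,
\begin{equation}\label{eq:closed}
  A+tm\,L_j(A)\in\Acal\quad\text{for all large integers $t$.}
\end{equation}
Let $A_*\in\Acal$ be admissible, and let $p$ be a good prime that does
not divide $m\prod_ia_i\det L_i(A_*)$. Then for every finite set
$\Ccal\subset\ZZ^{r+1}\smallsetminus\{0\}$ there is an admissible
$A\in\Acal$ such that
\[
  A\equiv A_*\pmod p\qquad\text{and}\qquad
  c\cdot e(A)\ne0\quad\text{for all $c\in\Ccal$.}
\]
\end{theorem}

\begin{proof}
Write $\Ccal(A)=\{c\in\Ccal:c\cdot e(A)=0\}$. Among the admissible
$A\in\Acal$ with $A\equiv A_*\pmod p$, choose one for which $\Ccal(A)$
has the fewest elements. Suppose that $\Ccal(A)$ contains a vector $c$,
and fix $j$ with $c_j\ne0$. We will find another such matrix for which
the set is strictly smaller.

Put $C=L_j(A)$ and $T_i=T_{ij}(A)$, so that $T_j=0$. Write the function
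in Lemma~\ref{lem:phi} as $\phi=\sum_Zw_Z1_Z$, with distinct
irreducible closed sets $Z\subseteq V$. Let $\mathcal Z$ be the set of
components of $V$ that are not cosets. It is not empty. For
$Z\in\mathcal Z$, the integer $w_Z$ is the generic value of $\phi$ on
$Z$. It is positive, because $Z$ lies in no proper closed subgroup. Set
\[
  K=|\det C|\sum_{Z\in\mathcal Z}w_Z\,\nu([C]Z).
\]

\smallskip\noindent\emph{Step 1: The family.}
We choose a power $q$ of $p$ with the following properties.
\begin{itemize}
\item[(i)] It is a power of $q_Z$ and of $q_{[C]Z}$ for every
$Z\in\mathcal Z$.
\item[(ii)] It satisfies $q-1>a_j^{N-1}|c_j|K$.
\item[(iii)] For every non-zero eigenvalue $\lambda$ of every $T_i$,
the number $u=1-(q-1)\lambda$ is neither zero nor a $p$-unit.
\end{itemize}
Condition (iii) excludes only finitely many $q$. Indeed, we have
$\lambda q+u=1+\lambda$, where $1+\lambda\ne0$ by~(A1), and this
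equation has only finitely many solutions in $p$-units $q,u$ of
$\QQ(\lambda)$; see~\cite[Theorem~5.2.1]{BG}.

Define
\[
  A_k=A+\frac{h_k-1}{a_j}\,C,\qquad\text{so that}\qquad
  A_1=A\quad\text{and}\quad L_j(A_k)=h_kC.
\]
By~\eqref{eq:Li},
\begin{equation}\label{eq:family}
  L_i(A_k)=\frac{a_i}{a_j}\,C(h_k+T_i)=U_i(q^k-\Phi_i),
\end{equation}
where
\[
  U_i=\frac{a_i\,C}{a_j(q-1)},\qquad \Phi_i=1-(q-1)T_i .
\]
For each $i$ this is a Frobenius family. Property (F1) follows from the
choice of $p$ and the congruence $A\equiv A_*$. Property (F2) follows
from~(A1), and (F3) follows from~(iii) and~(A2).

Take $\kappa$ so that $h_k\equiv1\pmod{pma_j}$ on $\Kcal(\kappa)$. Then
$A_k\equiv A_*\pmod p$, and $A_k\in\Acal$ for large $k$
by~\eqref{eq:closed}. Further, $A_k$ is admissible for large $k$. For
(A1), this holds because $L_i(A_k)^{-1}\to0$ by~\eqref{eq:family}. For
(A2) and~(A3), it holds because the $A_k$ are distinct points on a line
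through $A$, and a Zariski open set that contains $A$ omits only
finitely many points of that line.

By Lemma~\ref{lem:phi} and Proposition~\ref{prop:count}(d), after
enlarging $\kappa$ we may assume that each $k\mapsto e_i(A_k)$ is a
power sum on all of $\Kcal(\kappa)$.

\smallskip\noindent\emph{Step 2: The relation $c$ fails for large $k$.}
We have $e_i(A_k)=\sum_Zw_ZN_Z(k)$, where the counts refer to the
$i$'th family. We examine the terms after dividing by $h_k^{N-1}$.

If $\dim Z\le N-2$, or if $Z$ is not persistent, then
$N_Z(k)=O(h_k^{N-2})$ by Proposition~\ref{prop:count}(a,d). If $Z$ is a
persistent coset of dimension $N-1$, then
Proposition~\ref{prop:count}(c) and~\eqref{eq:family} give
\[
  \frac{N_Z(k)}{h_k^{N-1}}\longrightarrow
  \Bigl(\frac{a_i}{a_j}\Bigr)^{N-1}
  \bigl|\det(C:\gh\cap\ZZ^N\to C\gh\cap\ZZ^N)\bigr|
  \in a_j^{1-N}\ZZ .
\]

There remain the sets $Z\in\mathcal Z$, for which $\gh_1=\QQ^N$. If
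$i\ne j$, such a set is not persistent, since otherwise
Proposition~\ref{prop:count}(b) would put the image of $T_i$ inside
$\gh$, contrary to~(A3). If $i=j$, we are counting the points
$x\in Z$ with $[C]x\in\bfmu_{h_k}^N$, so
\[
  \#(Z\cap\bfmu_{h_k}^N)\le N_Z(k)\le
  |\det C|\cdot\#([C]Z\cap\bfmu_{h_k}^N).
\]

Combining these estimates with Lemma~\ref{lem:LW}, we find that
\[
  \frac{c\cdot e(A_k)}{h_k^{N-1}}=\gamma+c_j\beta_k+o(1),
\]
where $\gamma\in a_j^{1-N}\ZZ$ is a constant and
\[
  \frac1{q-1}\le\liminf\beta_k\le\limsup\beta_k\le\frac K{q-1}.
\]
By~(ii), for large $k$ the number $|c_j\beta_k|$ stays in a compact
subset of the open interval $(0,a_j^{1-N})$. It therefore cannot cancel
$\gamma$. Hence $c\cdot e(A_k)\ne0$ for all large $k\in\Kcal(\kappa)$.

\smallskip\noindent\emph{Step 3: No new relation appears.}
Let $\Gamma\subset\CC^*$ be the group generated by the $\kappa$'th
powers of all the bases that occur in the power sums $e_i(A_k)$.
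Replacing $\kappa$ by a multiple, we may assume that $\Gamma$ is
torsion free. Write $k=1+\kappa t$ with $t\ge0$. By the Vandermonde
determinant, the ring of power sums in $t$ with bases in $\Gamma$ is
the group ring $\CC[\Gamma]$, and a non-zero element of it is non-zero
at infinitely many $t$. This ring is an integral domain.

Consider the product of those functions $c'\cdot e(A_k)$, with
$c'\in\Ccal$, that are not identically zero on $\Kcal(\kappa)$. There
are arbitrarily large $k$ at which this product does not vanish. For
such $k$, every $c'\in\Ccal(A_k)$ gives a function that vanishes on all
of $\Kcal(\kappa)$, and in particular at $k=1$. Thus
$\Ccal(A_k)\subseteq\Ccal(A)$, while $c\notin\Ccal(A_k)$ by Step~2.
This contradicts the choice of $A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials with a Non-Binomial Factor}\label{sec:proofs}
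%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:full}, together with
Theorem~\ref{thm:main} in the case that $f$ has a non-binomial factor.
The proofs apply to $W_f^\Xi$ for any $\Xi$.

In each case the indices form a set $\Acal$ of matrices that are
scalar, diagonal, or unrestricted. Suppose that a non-zero polynomial
$R$ gives a relation on $\Acal$. All the values being substituted are
rational, so we may expand the coefficients of $R$ in a basis over
$\QQ$ and assume that they are integers. Write the relation as
\begin{equation}\label{eq:rel}
  \sum_{\nu\in S}R_\nu(A)\prod_{i=0}^r
  W_f^\Xi\bigl(L_i(A)\bigr)^{\nu_i}=0\qquad(A\in\Acal).
\end{equation}
Here $S\subset\ZZ_{\ge0}^{r+1}$ is finite and non-empty, and each
$R_\nu$ is a non-zero integer polynomial in the free entries of $A$.

We claim that $\Acal$ satisfies~\eqref{eq:closed}, and that it contains
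an admissible $A_*$ at which no $R_\nu$ vanishes.

\emph{Scalar matrices} (Theorem~\ref{thm:main}). Here
$\Acal=\{nI:n\in\Pcal\}$, and~\eqref{eq:closed} holds with $m$ the
common difference of $\Pcal$. Each $T_{ij}(nI)$ with $i\ne j$ is a
non-zero scalar that tends to $0$. So every large $n\in\Pcal$ will do.

\emph{Diagonal matrices} (Theorem~\ref{thm:full}(b)). We may assume
that the coordinates are so large that every $L_i(A)$ has positive
diagonal entries. Then~\eqref{eq:closed} holds with $m$ the modulus of
the congruence class. Each $T_{ij}(A)$ with $i\ne j$ is non-zero and
diagonal, which gives~(A2). Its image contains a coordinate axis, and
by hypothesis no coordinate axis lies in $\gh_g$ for a non-binomial
factor $g$. This gives~(A3). Condition (A1) holds once the coordinates
are large, and the matrices of $\Acal$ with large coordinates are
Zariski dense among the diagonal matrices.

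\emph{All matrices} (Theorem~\ref{thm:full}(a)).
Here~\eqref{eq:closed} holds with $m=1$. The kernel of $T_{ij}(A)$ is
$\ker B_{ij}$. As $A$ varies over $M_N(\QQ)$, the image of $T_{ij}(A)$
runs through all subspaces of dimension $\rank B_{ij}\ge1$. A general
such subspace is complementary to $\ker B_{ij}$ and lies in no $\gh_g$.
Hence (A2), (A3), and the non-vanishing of the $R_\nu$ and the
$\det L_i$ define a non-empty Zariski open set. Choose a non-singular
integer matrix $A'$ in it. Then $A_*=tA'$ lies in this set and
satisfies~(A1) for all large $t$.

This proves the claim. Now choose a good prime $p$ that divides neither
$m\prod_ia_i\det L_i(A_*)$ nor any $R_\nu(A_*)$. Apply
Theorem~\ref{thm:core} with
\[
  \Ccal=\{\nu-\nu':\nu,\nu'\in S,\ \nu\ne\nu'\}.
\]
At the resulting matrix $A$, every $R_\nu(A)$ is prime to $p$, because
$A\equiv A_*\pmod p$. So the terms of~\eqref{eq:rel} have the
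valuations $\nu\cdot e(A)$, and these are finite and distinct. Their
sum cannot be zero. This contradiction completes the proof. \qed

\begin{proof}[Proof of Theorem~$\ref{thm:padic}$\textup{(b)}]
Apply Theorem~\ref{thm:core} to the positive scalar matrices, with
$L_i(A)=A+iI$, $m=1$, and $A_*=(r+1)I$. The conditions on $p$ do not
depend on $\Ccal$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products of Binomials}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

It remains to prove Theorem~\ref{thm:main} when every factor of $f$ is
a binomial. Valuations alone no longer suffice. For example, if
$f=(X-2)(Y-2)$, then $W_n(f)=(2^n-1)^{2n}$, and consecutive terms are
coprime. We use $p$-adic limits instead.

Throughout this section $N\ge2$, and we write
\[
  f=c\prod_u(\alpha_u-\chi_u),
\]
with $c,\alpha_u\in\Qbar$ and characters $\chi_u$. One term with
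$\alpha_u=0$ accounts for a monomial, and the other $\chi_u$ are
primitive. We call $\alpha_u$ \emph{free} if it is neither zero nor a
root of unity. The hypothesis of Theorem~\ref{thm:main} says that some
$\alpha_u$ is free.

\begin{lemma}\label{lem:limit}
For all but finitely many primes $\gp$ of $\QQ(c,\alpha_u)$, with
residue characteristic $p$, the following statements hold for all
$n\ge1$. The limits are $p$-adic, as $t\to\infty$.
\begin{itemize}
\item[\upshape(a)]
If $p\nmid n$ and $\alpha_u^n\not\equiv1\pmod\gp$ for every free
$\alpha_u$, then $W_{n+t!}(f)\to W_n(f)$.
\item[\upshape(b)]
If $\alpha_u^n\equiv1\pmod\gp$ for some free $\alpha_u$, then
$W_{n+t!}(f)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We embed $\Qbar$ in $\Qbar_p$ by a place above $\gp$. We may assume
that $c$ and the non-zero $\alpha_u$ are units there.

(a)\enspace The torsion points at which $f$ vanishes are those of a
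finite union of torsion cosets. By inclusion and exclusion, $W_n(f)$ is
a product of fixed integer powers of finitely many expressions
\[
  c^{\#(\Gamma\cap\bfmu_n^N)}\qquad\text{and}\qquad
  \sideset{}{'}\prod_{\bfzeta\in\Gamma\cap\bfmu_n^N}
  \bigl(\alpha-\chi(\bfzeta)\bigr).
\]
Here $\Gamma$ is a torsion coset, $(\alpha,\chi)$ is one of the pairs
$(\alpha_u,\chi_u)$, and the prime means that zero factors are omitted.

Write $\Gamma=\eta H$ with $\dim H=d$, where $\eta$ has the same order
as its class modulo $H$. If this order does not divide $n$, then
$\Gamma\cap\bfmu_n^N$ is empty. Otherwise it is $\eta H[n]$, which has
$n^d$ elements. If $\chi$ is trivial on $H$, the product is then the
$n^d$'th power of a constant. If not, $\chi|_H$ is the $s$'th power of
a primitive character for some $s\ge1$. Put $g=\gcd(s,n)$ and
$\theta=\chi(\eta)^{n/g}$, so that $\theta^g=1$. The product equals
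\[
  \bigl(\alpha^{n/g}-\theta\bigr)^{gn^{d-1}}
  \ \ \text{if $\alpha^{n/g}\ne\theta$,}\qquad
  \Bigl(\frac ng\,\alpha^{n/g-1}\Bigr)^{gn^{d-1}}
  \ \ \text{if $\alpha^{n/g}=\theta$.}
\]

We check that every base in these formulas is a $p$-adic unit. For free
$\alpha$, the number $\alpha^{n/g}-\theta$ divides $\alpha^n-1$, which
is a unit by assumption. The number $n/g$ is a unit because $p\nmid n$.
The remaining quantities lie in a finite set of non-zero algebraic
numbers, so they are units for all but finitely many $p$.

Now replace $n$ by $n+t!$. For large $t$ this changes neither $g$, nor
$\theta$, nor the case that we are in. Each base tends $p$-adically to
its value at $n$, and each exponent tends to its value at $n$ modulo
every integer. The unit group of a finite extension of $\QQ_p$ is
profinite, so each power tends to its value at $n$.

(b)\enspace Let $\omega$ be the root of unity of order prime to $p$
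that is congruent to $\alpha_u$. Then $\omega^n=1$. For all but
finitely many $\gp$, the coset $\Gamma=\{\chi_u=\omega\}$ is not a
component of $\{f=0\}$, because a free $\alpha_u$ is congruent to a
given root of unity at only finitely many primes. Put $n'=n+t!$. For
large $t$, the coset $\Gamma$ contains $(n')^{N-1}$ points of
$\bfmu_{n'}^N$, and $f$ vanishes at $O((n')^{N-2})$ of them. At each of
the others,
\[
  \ord_pf(\bfzeta)\ge\ord_p(\alpha_u-\omega)>0 .
\]
All other factors of $W_{n'}(f)$ are integral. Since $N\ge2$, we get
$\ord_pW_{n'}(f)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ for products of binomials]
Suppose that there is a relation
\begin{equation}\label{eq:relbin}
  R\bigl(n,W_{\ell_0(n)}(f),\ldots,W_{\ell_r(n)}(f)\bigr)=0
  \qquad(n\in\Pcal)
\end{equation}
with $R(n,Y_0,\ldots,Y_r)$ a non-zero integer polynomial. Among all
such relations, on all progressions, choose one that uses the fewest
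linear forms. At least one form is needed. The terms of the sequence
are non-zero, so we may assume that $Y_0\nmid R$. Let $m$ be the common
difference of $\Pcal$, and let $\alpha$ be one of the free $\alpha_u$.

By the finiteness theorem for unit equations, infinitely many primes
$\gp$ divide at least one of the numbers $\alpha^{\ell_0(n)}-1$ with
$n\in\Pcal$. Take such a prime, with $p$ large, and say that it divides
the term with $n=n_1$. Let $o$ be the order of $\alpha$ modulo $\gp$.
For all $n=n_1+mos$ with $s\ge0$ we have $o\mid\ell_0(n)$.

Let $\beta$ be any of the free $\alpha_u$, and let $i\ge1$. Let $\rho$
be the order of $\beta^{a_imo}$ modulo $\gp$. The values of $s$ for
which $\beta^{\ell_i(n)}\equiv1\pmod\gp$ form at most one class modulo
$\rho$. If there is such an $s$, then the order of $\beta$ divides both
$\ell_i(n)$ and $a_im\rho\,\ell_0(n)$. It therefore divides
\[
  a_im\rho\,\bigl(a_0\ell_i(n)-a_i\ell_0(n)\bigr)
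  =a_im\rho\,(a_0b_i-a_ib_0)\ne0 .
\]
The order of $\beta$ modulo $\gp$ tends to infinity with $p$, so $\rho$
must be large. Also, since $p\nmid a_imo$, the values of $s$ for which
$p\mid\ell_i(n)$ form one class modulo $p$.

We have described a bounded number of classes, each with large modulus,
and for large $p$ they do not cover $\ZZ$. So there is a progression
$\Pcal'\subseteq\Pcal$ such that, for every $n\in\Pcal'$,
Lemma~\ref{lem:limit}(b) applies to $\ell_0(n)$ and
Lemma~\ref{lem:limit}(a) applies to $\ell_1(n),\ldots,\ell_r(n)$. The
lemma and its proof are unchanged if $t!$ is replaced by $a_it!$.
Substituting $n+t!$ in~\eqref{eq:relbin} and passing to the limit gives
\[
  R\bigl(n,0,W_{\ell_1(n)}(f),\ldots,W_{\ell_r(n)}(f)\bigr)=0
  \qquad(n\in\Pcal').
\]
Since $Y_0\nmid R$, this is a non-trivial relation that uses fewer
linear forms, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
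\section{Linear Recurrences, Trees, and Tilings}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Corollary~$\ref{cor:norec}$]
Part (a) is Theorem~\ref{thm:main} with $\ell_i(n)=n+i$. For~(b), write
$L(m)=\sum_uP_u(m)\lambda_u^m$ for large $m$, with polynomials $P_u$
and $\lambda_u\in\CC^*$. Every shift $L((n+i)^N)$ is a polynomial in
$n$ and the finitely many sequences $\lambda_u^{\pm n^d}$ with
$1\le d\le N$. Sufficiently many shifts are therefore algebraically
dependent, contrary to~(a).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:comb}$]
Let
\[
  f_\pm=4\pm(X+X^{-1}+Y+Y^{-1}).
\]
Each of these polynomials has exactly one zero with $|X|=|Y|=1$. A
binomial that vanishes at one such point vanishes on a whole circle of
them. So each $f_\pm$ has a non-binomial factor.

By Kirchhoff's theorem, the number of spanning trees of the $m\times n$
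torus is $W_{f_-}(m,n)/mn$. After clearing denominators, a relation
among these numbers would contradict Theorem~\ref{thm:full}(b) or
Theorem~\ref{thm:main}.

By the formula of Kasteleyn~\cite{Kas} and Temperley and
Fisher~\cite{TF}, the number of domino tilings of a $2m\times2n$
rectangle is
\[
  T(m,n)=\prod_{u=1}^m\prod_{v=1}^n
  \Bigl(4\cos^2\frac{\pi u}{2m+1}+4\cos^2\frac{\pi v}{2n+1}\Bigr).
\]
Hence $T(m,n)^4=W_{f_+}^\Xi(2m+1,2n+1)$ with $\Xi=\{X,Y\}$. Given a
relation among shifts of $T$, multiply together all the polynomials
obtained from it by scaling the corresponding variables by fourth roots
of unity. This gives a non-trivial relation among shifts of $T^4$,
which contradicts the results of Section~\ref{sec:proofs} for
$W_{f_+}^\Xi$ at odd indices.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Questions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

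\begin{question}
\textup{(\textbf{Proportional Indices})}
Does Theorem~\ref{thm:main} remain true if the linear forms are only
assumed to be distinct? The first case is that of $W_n(f)$ and
$W_{2n}(f)$. Our families move proportional indices together, so the
main term in Step~2 need not separate them.
\end{question}

\begin{question}
\textup{(\textbf{Exceptional Indices})}
Theorem~\ref{thm:main} says that the set of $n$ at which a given
relation holds contains no infinite arithmetic progression. Does this
set have density zero? Is it finite?
\end{question}

\begin{question}
\textup{(\textbf{Abelian Varieties})}
DD-sequences on other commutative algebraic groups are defined
in~\cite[Section~11]{Sil}. Is there an analogue of
Theorem~\ref{thm:main} for ample divisors on abelian varieties of
dimension at least two? Our proof uses the fact that Frobenius acts on
a split torus as multiplication by an integer. This fails for an
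ordinary abelian variety.
\end{question}

\end{document}
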